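\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\End}{\mathrm{End}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large\bf Non-Commuting Discrete Symmetries\\[1ex]
and GUT Breaking to the MSSM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{abstract}
We consider 6-dimensional $N=2$ supersymmetric GUTs broken by discrete
symmetries that do not commute. The extra space is the quotient of the
hyperbolic plane by a triangle group. First, we prove that for a regular
embedding of the Standard Model an extra $U(1)$ survives all inner twists
unless the GUT group is $SU(5)$ or $E_8$, and that for $E_8$ it also survives
on every flat orbifold, the disc and the annulus. Second, for every $M\ge7$ we
break $SU(M)$ to the pure $N=1$ gauge theory of
$SU(3)\times SU(2)\times U(1)^2$. This improves the $U(1)^{M-4}$ of Li's
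construction to the smallest possible factor. Third, we break $E_8$ to exactly
$SU(3)\times SU(2)\times U(1)_Y$. The chiral zero modes of the gauge multiplet
are three families, two pairs of Higgs doublets and three singlets. In a
two-parameter family of supersymmetric vacua they are exactly the MSSM fields
and three singlets. The localized anomalies are cancelled by three axions at one
fixed point.
\end{abstract}

\newpage

\section{Introduction}

A Grand Unified Theory (GUT) in extra dimensions can be broken by boundary
conditions, which also separate the Higgs doublets from their colour triplet
partners~\cite{Kaw}. Li developed this idea for 6-dimensional $N=2$
supersymmetry, where the gauge multiplet is the only bulk field~\cite{Li}. With
a $Z_n$ symmetry on a disc or an annulus, he broke any $SU(M)$ to the
4-dimensional $N=1$ theory with gauge group
$SU(3)\times SU(2)\times U(1)^{M-4}$. He also studied reflections and the
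discrete symmetries of $T^2$. His twists commute, so the rank is preserved and
the extra $U(1)$ factors need a Higgs sector. In his 6-dimensional models the
quarks and leptons are added on a brane.

Both points have been studied since. Rank reduction on orbifolds is discussed in
Refs.~\cite{HMR,HR,RANK}. A recent example is an $SU(9)$ model on $T^2/Z_4$,
which has no exotic matter but takes the quarks and leptons from additional bulk
multiplets~\cite{KKY}. Three families can also come from the gauge multiplet
itself~\cite{WY}. In six dimensions this has been achieved with unbroken
$E_6\times SU(3)$~\cite{BBK}, with $SU(5)$ or the Pati--Salam group times further
factors~\cite{HR}, and with the Pati--Salam group times $U(1)^2$ and three
bidoublets~\cite{GLMS}. In ten dimensions, Aranda and de Anda reach the Standard
Model gauge group from $E_8$ without further fields~\cite{AdA}. Their spectrum
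has two vector-like pairs of colour triplets, and their Wilson lines in general
break supersymmetry. The exact spectrum of the Minimal Supersymmetric Standard
Model (MSSM) is known from heterotic strings on six-dimensional
spaces~\cite{BD,HET}. To our knowledge it has not been obtained from a
6-dimensional gauge multiplet.

In this paper we keep the theory of Ref.~\cite{Li} and enlarge its discrete
symmetry to a hyperbolic triangle group $\Delta(n_1,n_2,n_3)$. The extra space
$H^2/\Delta$ is a sphere with three cone points, like $T^2/Z_6$. We write
$G_{SM}=SU(3)\times SU(2)\times U(1)_Y$, and name gauge groups by their Lie
algebras. Throughout, $G_{SM}$ lies in a regular $SU(5)$ of the simple GUT group
$G$, that is, one generated by four simple roots. The twists are inner and
commute with $G_{SM}$.

First, we determine when the extra $U(1)$ factors can be removed.

(I) {\it If $G$ is not $SU(5)$ or $E_8$, the unbroken group contains
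$G_{SM}\times U(1)$. The twists cannot break $E_8$ to exactly $G_{SM}$ on a flat
two-dimensional orbifold, on $D^2/Z_n$ or on $A^2/Z_n$. A closed oriented
orbifold on which they do so is hyperbolic.}

Second, we attain this bound for the unitary groups.

(II) {\it Let $M\ge7$ and $m=M-5$. On $H^2/\Delta(4m,2m,m)$ there are twists for
which the zero modes of the $N=2$ $SU(M)$ theory are exactly the $N=1$ vector
multiplets of $SU(3)\times SU(2)\times U(1)^2$.}

Third, we obtain the whole Standard Model from the gauge multiplet. This is our
main result.

(III) {\it On $H^2/\Delta(2,18,17)$ there are twists for which the zero modes of
the $N=2$ $E_8$ theory are exactly the $N=1$ vector multiplets of $G_{SM}$ and
the chiral multiplets}
\begin{equation}
3\times(Q,u^c,d^c,L,e^c)+2\times(H_u,H_d)+3\times({\bf1},{\bf1})_0~.
\label{specA}
\end{equation}
{\it The singlets are flat directions. On a complex plane of small singlet
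expectation values, with the origin removed, the gauge group is still $G_{SM}$
and the massless chiral multiplets are exactly}
\begin{equation}
3\times(Q,u^c,d^c,L,e^c)+(H_u,H_d)+3\times({\bf1},{\bf1})_0~.
\label{specB}
\end{equation}

These statements concern the classical spectrum of the bulk multiplet, with
gravity non-dynamical as in Ref.~\cite{Li}. Anomaly cancellation in (III)
requires three localized axions in addition. They are neutral under $G_{SM}$.

Several of our tools are known. Independent twists at conical singularities, and
an obstruction to removing $U(1)$ factors, appear in Ref.~\cite{HR}. Compact
hyperbolic extra dimensions were proposed in Ref.~\cite{KMST}. We use the
partial twist of supersymmetry~\cite{BJSV}, holomorphic bundles on
orbifolds~\cite{MS}, and unitary hypergeometric groups~\cite{BH}. The use of
$U(5)\subset E_8$, and of a special locus in moduli space for the Higgs pair,
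has heterotic precedents~\cite{BMW,BD}. What is new is the choice of twists,
which are non-abelian both in the gauge group and on the two adjoint fields
$\Phi$ and $\Phi^c$, and the resulting spectra.

In section 2 we give the zero modes on a general orbifold and prove (I).
Section 3 constructs the discrete symmetries on $M^4\times H^2/\Delta$. In
section 4 we prove (II) and (III) and treat the anomalies. Section 5 contains
our discussion and conclusion.

\section{Discrete Symmetry on a Two-Dimensional Orbifold}

\subsection{Zero Modes}

Let $X=\widetilde X/\Gamma$ be a closed oriented orbifold with cone points $p_i$
of orders $n_i$, and let $K$ be its bundle of $(1,0)$-forms. In 4-dimensional
$N=1$ language, the $N=2$ gauge multiplet consists of a vector multiplet $V$ and
adjoint chiral multiplets $\Sigma$, $\Phi$ and $\Phi^c$~\cite{AHGW}. The gauge
twists form a homomorphism $\Gamma\to G$, which defines a flat bundle on $X$.

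The field $\Sigma$ is the $(0,1)$ part of the gauge field. We take the doublet
$(\Phi,\Phi^c)$ to be an adjoint-valued section of a rank two holomorphic bundle
${\cal N}$ with $\Lambda^2{\cal N}\cong K$. Up to normalization, the
superpotential is
\begin{equation}
\int_X{\rm Tr}\;\Phi^c\wedge\left(\bar\partial\Phi+[\Sigma,\Phi]\right)~,
\label{superpot}
\end{equation}
which is well defined because of the condition on $\Lambda^2{\cal N}$. The
kinetic terms are those of Ref.~\cite{AHGW}, with indices contracted by the
metrics of $X$ and ${\cal N}$. The action is written in 4-dimensional
superspace, so it has $N=1$ supersymmetry. The $Z_n$ charges of Ref.~\cite{Li}
correspond to the case where ${\cal N}$ is a sum of two line bundles.

Decompose the complexified adjoint bundle as $\bigoplus_R R\otimes W_R$, where
$R$ is a representation of $G_{SM}$ and $W_R$ is a flat unitary bundle. The
fermion mass operators are $\bar\partial$ on $W_R$ and on $W_R\otimes{\cal N}$,
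together with their adjoints. By Hodge theory, the zero modes in $R$ are
\begin{equation}
V:\ H^0(W_R)~,\qquad \Sigma:\ H^1(W_R)~,\qquad
(\Phi,\Phi^c):\ H^0(W_R\otimes{\cal N})~.
\label{zero}
\end{equation}
Holomorphic sections of a flat unitary bundle are parallel. Thus $H^0(W_R)$ is
the space of $\Gamma$-invariant vectors.

We recall how to work with a holomorphic bundle $W$ on $X$~\cite{MS}. Let $w$ be
a coordinate on $\widetilde X$ above $p_i$, and put $t=w^{n_i}$. The rotation
about $p_i$ has eigenvalues $e^{2\pi i\alpha}$ with $0\le\alpha<1$. We call the
$\alpha$ the weights. The corresponding component of an equivariant holomorphic
section is $t^\alpha$ times a holomorphic function of $t$.

These sections form an ordinary bundle $\underline W$ on the underlying Riemann
surface. It has the same cohomology as $W$, and
$\deg\underline W=\deg W-\sigma(W)$, where $\sigma(W)$ is the sum of all weights
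at all cone points. Its fibre at $p_i$ is filtered by decreasing weight, and
these data determine $W$. For example, $K$ has weights $1-1/n_i$, and
$\underline K$ is the ordinary canonical bundle.

We call a local meromorphic frame $\theta_a$ adapted, with exponents $x_a$, if
the $t^{-x_a}\theta_a$ form a holomorphic frame on $\widetilde X$. A meromorphic
section $\sum_a\varphi_a\theta_a$ is then regular if and only if every
$|\varphi_a||t|^{x_a}$ is bounded. Any frame of $\underline W$ compatible with
the filtration is adapted, and its exponents are the weights. Exponents add in
tensor products and change sign in duals.

Now let $X$ have genus zero, and let $W$ be flat with no invariant vector. Let
$\nu(W)$ be the number of its non-zero weights. The Riemann--Roch theorem gives
\begin{equation}
h^1(W)=\sigma(W)-{\rm rank}\,W~,\qquad
h^1(W^*)=\nu(W)-\sigma(W)-{\rm rank}\,W~.
\label{RR1}
\end{equation}
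Suppose that ${\cal N}$ has weights $a_i<b_i$ at $p_i$, with $a_i+b_i=1-1/n_i$.
Let $\kappa(W)$ be the number of sums $\alpha+a_i$ and $\alpha+b_i$ that are at
least $1$, where $\alpha$ runs over the weights of $W$ at $p_i$ and $p_i$ runs
over the cone points. Since ${\cal N}^*\otimes K\cong{\cal N}$, Serre duality
gives $h^1(W\otimes{\cal N})=h^0(W^*\otimes{\cal N})$. Riemann--Roch then reads
\begin{equation}
h^0(W\otimes{\cal N})-h^0(W^*\otimes{\cal N})=\kappa(W)-2\sigma(W)~.
\label{RR2}
\end{equation}

\subsection{The Extra $U(1)$ Gauge Symmetries}

We now prove (I). Let $T$ be the maximal torus of $SU(5)$, which lies in
$G_{SM}$, and let $\ell$ be the rank of $G$. Every twist lies in the centralizer
of $T$. This centralizer is connected, and its roots are the roots of $G$
orthogonal to those of $SU(5)$. If they span a space of dimension $\ell'$, its
center has dimension $\ell-\ell'$. The center commutes with all twists, so it is
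unbroken. An extra $U(1)$ is therefore present whenever $\ell-\ell'\ge5$.

For a classical group with $\ell\ge5$, the $SU(5)$ roots can be taken as
$L_i-L_j$ with $i,j\le5$. The orthogonal roots involve only $L_6,L_7,\dots$, so
$\ell'\le\ell-5$. For $E_6$, $E_7$ and $E_8$ the orthogonal root systems are
$A_1$, $A_2$ and $A_4$. Hence only $SU(5)$ and $E_8$ remain.

For $E_8$ we use the decomposition under $SU(5)\times SU(5)'$,
\begin{equation}
{\bf248}=({\bf24},{\bf1})+({\bf1},{\bf24})
+\left[(\overline{\bf10},{\bf5})+({\bf5},{\bf10})+{\rm c.c.}\right]~.
\end{equation}
The centralizer of $G_{SM}$ is $U(1)_Y\cdot SU(5)'\cong U(5)$. Explicitly,
$\lambda h\in U(5)$ with $h\in SU(5)'$ acts as
$({\rm diag}(\lambda^2,\lambda^2,\lambda^2,\lambda^{-3},\lambda^{-3}),h)$. The
twists thus form a 5-dimensional unitary representation $U$ of $\Gamma$. With
$\xi=\det U$, the adjoint bundle is the sum of the trivial adjoint bundle of
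$G_{SM}$, the singlet $\End_0U$ of traceless endomorphisms, and
\begin{align}
&({\bf3},{\bf2})_{-5/6}\otimes\xi
\;+\;\overline{Q}\otimes U
\;+\;\overline{u^c}\otimes U\xi^{-1}
\;+\;\overline{e^c}\otimes U\xi\nonumber\\
&\qquad+\;\overline{d^c}\otimes\Lambda^2U
\;+\;({\bf1},{\bf2})_{1/2}\otimes\Lambda^2U\xi^{-1}\;+\;{\rm c.c.}
\label{248}
\end{align}

The unbroken group is exactly $G_{SM}$ if and only if $U$ is irreducible and
$\xi$ is non-trivial. Necessity follows from the terms $\End_0U$ and $\xi$. For
sufficiency, only the terms with $\Lambda^2U$ need an argument. An invariant
vector there would be a non-zero antisymmetric intertwiner between two
irreducible 5-dimensional representations. It would be invertible by Schur's
lemma, which is impossible in odd dimension.

Suppose that $\Gamma$ has an abelian normal subgroup $A$ of finite index $q$, not
divisible by $5$. If $U$ is irreducible, $\Gamma/A$ permutes the joint
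eigenspaces of $A$ transitively. Their number divides both $5$ and $q$, so $A$
acts by scalars. Then $U$ is an irreducible projective representation of
$\Gamma/A$. The dimension of such a representation divides $q$, which is a
contradiction.

This excludes all plane crystallographic groups, for which $q$ divides $24$. It
excludes the abelian groups of the disc and the annulus, and the cyclic groups
of orbifolds with at most two cone points on a sphere. It also excludes every
finite rotation group except the icosahedral one. The icosahedral group is
perfect, so its $\xi$ is trivial. This proves (I).

By Eq.~(\ref{zero}), the number of chiral zero modes of $\Sigma$ in the adjoint
of $G_{SM}$ is the genus of $X$. We are thus led to a hyperbolic sphere, which
has at least three cone points.

\section{Discrete Symmetry on the Space-Time $M^4\times H^2/\Delta$}

The group $\Delta(n_1,n_2,n_3)$ with $\sum_i1/n_i<1$ is generated by rotations
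$\gamma_i$ of $H^2$ through $2\pi/n_i$, with
\begin{equation}
\gamma_1^{n_1}=\gamma_2^{n_2}=\gamma_3^{n_3}=\gamma_1\gamma_2\gamma_3=1~.
\end{equation}
We use a coordinate $z$ on the quotient sphere, with $p_1$, $p_2$ and $p_3$ at
$z=1$, $\infty$ and $0$. We always take $n_1$ even.

\subsection{The Gauge Twists}

Choose multiples $\epsilon_j$ of $1/n_2$ and multiples $\delta_j$ of $1/n_3$ such
that
\begin{equation}
1>\epsilon_1>\delta_1>\epsilon_2>\dots>\epsilon_m>\delta_m=0~,\qquad
\sum_j(\epsilon_j-\delta_j)=\frac12~.
\label{interlace}
\end{equation}
Put $x_j=e^{2\pi i\delta_j}$ and $y_j=e^{2\pi i\epsilon_j}$. Define
\begin{equation}
g_1=1-2uu^T~,\qquad g_3={\rm diag}(x_1,\dots,x_m)~,\qquad g_2=(g_3g_1)^{-1}~,
\label{twists}
\end{equation}
where $u$ is the vector with positive entries given by
\begin{equation}
u_j^2=\frac{\prod_k\sin\pi(\epsilon_k-\delta_j)}
{\prod_{k\ne j}\sin\pi(\delta_k-\delta_j)}~.
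\label{uj}
\end{equation}
The right side is positive, since the numerator and the denominator each have
$m-j$ negative factors. These are hypergeometric matrices~\cite{BH}. We verify
the properties that we need.

We have
\begin{equation}
\det(\lambda-g_3g_1)=\prod_j(\lambda-x_j)
\Big(1+2\sum_j\frac{u_j^2x_j}{\lambda-x_j}\Big)=\prod_k(\lambda-y_k)~.
\end{equation}
The second equality holds because both sides are monic of degree $m$, and by
Eqs.~(\ref{interlace}) and (\ref{uj}) they agree at the $m$ points
$\lambda=x_j$. Setting $\lambda=0$ gives $\sum_ju_j^2=1$. So the $g_i$ are
unitary, $g_1$ is a reflection, and $g_2$ has eigenvalues $y_k^{-1}$. Therefore
$\gamma_i\mapsto g_i$ is a representation $U$ of $\Delta$.

A subspace invariant under $g_3$ is spanned by coordinate vectors. If it is also
invariant under $g_1$, it contains $u$ or is orthogonal to $u$. Since no $u_j$
vanishes, $U$ is irreducible.

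The weights of $U$ are $(\frac12,0,\dots,0)$ at $p_1$, $1-\epsilon_j$ at $p_2$,
and $\delta_j$ at $p_3$. Thus $\sigma(U)=m$ and $\deg\underline U=-m$. On the
sphere $\underline U$ is a sum of line bundles. Each has negative degree because
$H^0(U)=0$. Hence $\underline U={\cal O}(-1)\otimes\C^m$.

The three filtrations are then a line and two complete flags in $\C^m$. Such
triples form an irreducible variety of dimension $m^2-1=\dim PGL(m)$. Our triple
has trivial stabilizer in $PGL(m)$, because $H^0(\End_0U)=0$. So it lies in the
unique open orbit. The triple formed by two opposite coordinate flags and the
line through $(1,\dots,1)$ also has trivial stabilizer, and lies in the same
orbit. Consequently $U$ has a frame $e_1,\dots,e_m$ on the $z$ plane, adapted at
$0$ and $\infty$, with
\begin{equation}
|e_j|\sim|z|^{\delta_j}\quad(z\to0)~,\qquad
|e_j|\sim|z|^{\epsilon_j}\quad(z\to\infty)~.
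\label{frame}
\end{equation}
At $z=1$ the direction of weight $\frac12$ is $v=e_1+\dots+e_m$.

\subsection{The Twists of $\Phi$ and $\Phi^c$}

We take $\underline{\cal N}={\cal O}(-1)\otimes\C^2$ with frame $f_1,f_2$. The
directions of the larger weights $b_1$, $b_2$ and $b_3$ are $f_1+f_2$, $f_2$ and
$f_1$, respectively. Then $\Lambda^2{\cal N}$ has underlying bundle
${\cal O}(-2)$ and weights $1-1/n_i$, so it is $K$. Also $H^0({\cal N})=0$. We
always choose $a_2=0$. Since $n_1$ is even, we have $a_1<\frac12\le b_1$.

We check that ${\cal N}$ is again given by a discrete symmetry. Put
$d_i=b_i-a_i$ and assume
\begin{equation}
d_i<d_j+d_k\quad\text{for }\{i,j,k\}=\{1,2,3\}~,\qquad d_1+d_2+d_3<2~.
\label{stable}
\end{equation}
Let ${\cal L}$ be a line subbundle of ${\cal N}$. If
$\underline{\cal L}={\cal O}(-1)$, it is a constant line in $\C^2$, so it has the
larger weight at no more than one point. Then
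$\deg{\cal L}-\frac12\deg{\cal N}=\frac12\sum_i\pm d_i$ with at most one plus
sign. Otherwise this difference is at most $-1+\frac12\sum_id_i$. In both cases
it is negative, so ${\cal N}$ is stable.

By the Narasimhan--Seshadri theorem for orbifolds, a stable bundle has a
compatible unitary connection of constant central curvature~\cite{MS}. Thus on
$H^2$ the bundle ${\cal N}$ is $K^{1/2}$ times a flat $SU(2)$ doublet. The group
$\Delta$ acts on $(\Phi,\Phi^c)$ through its action on spinors, combined with
constant $SU(2)$ matrices.

\subsection{The Zero Mode Conditions}

Let $W$ have a frame adapted at $0$ and $\infty$. We say that a frame element
has exponents $(\delta,\epsilon)$ if it behaves as in Eq.~(\ref{frame}). Write a
holomorphic section of $W\otimes{\cal N}$ as
$s=s_1\otimes f_1+s_2\otimes f_2$. In all our cases $s_1$ and $s_2$ have at most
simple poles at $z=1$. We call their residues $r_1$ and $r_2$.

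Regularity at $0$ and $\infty$ requires the component along a frame element to
be
\begin{equation}
\frac{z^kP(z)}{z-1}~,\qquad \deg P\le k'-k+1~,
\end{equation}
where $P$ is a polynomial and
\begin{align}
&k=\lceil-\delta-b_3\rceil~,\quad k'=\lfloor-\epsilon-1\rfloor
&&\text{for }s_1~,\nonumber\\
&k=\lceil-\delta-a_3\rceil~,\quad k'=\lfloor-\epsilon-1/n_2\rfloor
&&\text{for }s_2~.
\label{types}
\end{align}
We call such a component of type $[k,k']$. It vanishes if $k'\le k-2$. If
$k'=k-1$, it equals $z^k/(z-1)$ times its residue.

At $z=1$ we write $s=s_2\otimes(f_1+f_2)+(s_1-s_2)\otimes f_1$ and use
$a_1<\frac12\le b_1$. There are three cases.

(a) The frame of $W$ has exponent $\frac12$ on a subspace $A$ and $0$ on a
complement. Only $A\otimes(f_1+f_2)$ can have a pole, so $r_1=r_2\in A$. For $U$
we have $A=\C v$, and for $\Lambda^2U$ we have $A=v\wedge\C^m$.

(b) The bundle is one of those in (a), tensored with a line bundle of exponent
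$\frac12$. Then $s_2$ can have any residue, and the condition is
$r_1-r_2\in A$.

(c) $W=\End\,U$. The maps $\C^m/\C v\to\C v$ have exponent $\frac12$, the block
from $\C v$ to its complement has exponent $-\frac12$, and the rest has exponent
$0$. The conditions are
\begin{equation}
(r_1)_{ij}=(r_2)_{ij}=\phi_j~,\qquad \sum_j\phi_j=0~,\qquad
(s_1-s_2)\big|_{z=1}\,v\in\C v~.
\label{endcond}
\end{equation}
Here the matrix entry $ij$ has exponents
$(\delta_i-\delta_j,\epsilon_i-\epsilon_j)$.

\section{GUT Breaking on the Space-Time $M^4\times H^2/\Delta$}

\subsection{$SU(M)$ Breaking}

Let $m=M-5\ge2$ and $(n_1,n_2,n_3)=(4m,2m,m)$. We choose
\begin{equation}
\delta_j=\frac{m-j}{m}~,\quad \epsilon_j=\delta_j+\frac1{2m}~,\quad
(a_1,a_2,a_3)=\Big(\frac{2m-2}{4m},0,0\Big)~.
\end{equation}
Then $(d_1,d_2,d_3)=(\frac3{4m},1-\frac1{2m},1-\frac1m)$, so
Eqs.~(\ref{interlace}) and (\ref{stable}) hold.

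Let $\chi$ be the character with $\chi(\gamma_1)=1$ and
$\chi(\gamma_3)=e^{2\pi i/m}$. The twists act by conjugation with
\begin{equation}
R_i={\bf1}_3\oplus\chi(\gamma_i){\bf1}_2\oplus g_i~.
\end{equation}
In this case $u_j^2=1/m$ for all $j$. Permuting the coordinates therefore gives
$U\cong U^*\cong U\otimes\chi$. The adjoint bundle consists of the trivial
adjoint bundle of $SU(3)\times SU(2)\times U(1)^2$ and copies of $\chi^{\pm1}$,
$U$ and $\End_0U$. The latter have no invariant vectors, which gives the stated
gauge group.

We have $\sigma(\chi^{\pm1})=1$, $\sigma(U)=m$ and
$\sigma(\End_0U)=(m-1)+m(m-1)=m^2-1$. By Eq.~(\ref{RR1}), $\Sigma$ has no zero
modes. It remains to consider $(\Phi,\Phi^c)$.

For $\chi^{\pm1}$ the exponents are $\delta=\epsilon=1/m$ or $1-1/m$. The types
of $s_1$ and $s_2$ are $[-1,-2]$ and $[0,-1]$. No pole is allowed at $z=1$, so
$s=0$.

For $U$ the types are the same, except that the last component of $s_1$ has type
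$[0,-2]$. So the last component of $r_1$ vanishes. Since $r_1=r_2\in\C v$, both
residues vanish and $s=0$.

For $\End\,U$, Eqs.~(\ref{types}) and (\ref{endcond}) give
\begin{equation}
\big((s_1)_{ij},(s_2)_{ij}\big)=\frac{\phi_j}{z-1}\times
\begin{cases}(z^{-1},1)& i<j~,\\ (1,1)& i=j~,\\ (1,z)& i>j~.\end{cases}
\end{equation}
At $z=1$ the $i$-th component of $(s_1-s_2)v$ is
$-\sum_{j\ne i}\phi_j=\phi_i$. It must be independent of $i$, and the $\phi_i$
sum to zero. Hence $\phi=0$ and $s=0$. This proves (II).

The eigenvalues of $g_2$ are the distinct roots of $\lambda^m=-1$. The gauge
group at $p_2$ is therefore $SU(3)\times SU(2)\times U(1)^{M-4}$, and brane
matter can be placed there as in Ref.~\cite{Li}.

\subsection{$E_8$ Breaking}

We take $(n_1,n_2,n_3)=(2,18,17)$, $m=5$, and
\begin{gather}
\epsilon=\tfrac1{18}(12,6,4,3,2)~,\qquad \delta=\tfrac1{17}(8,4,3,2,0)~,
\label{data}\\
(a_1,a_2,a_3)=\big(0,0,\tfrac4{17}\big)~,\qquad
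(b_1,b_2,b_3)=\big(\tfrac12,\tfrac{17}{18},\tfrac{12}{17}\big)~.\nonumber
\end{gather}
These satisfy Eq.~(\ref{interlace}). They also satisfy Eq.~(\ref{stable}), since
$(d_1,d_2,d_3)=(\frac12,\frac{17}{18},\frac8{17})$ and
$\frac{17}{18}<\frac{33}{34}$.

We embed the matrices (\ref{twists}) in $U(5)\subset E_8$. Their determinants
are $-1$, $-1$ and $1$, so $\xi$ is non-trivial and $\xi^{-1}=\xi$. By
section 2.2, the unbroken gauge group is exactly $G_{SM}$.

The frame $z^{-1}e_1\wedge\dots\wedge e_5$ of $\xi$ has exponents $(0,\frac12)$,
and exponent $\frac12$ at $z=1$. The exponents of $e_{ij}=e_i\wedge e_j$ are
given in Table~\ref{tabexp}. The weights at $p_3$ and $p_2$ are $\delta$ and
$-\epsilon$ modulo $1$. From them we obtain $\sigma$, $\nu$ and $\kappa$ in
Table~\ref{tabspec}. Eq.~(\ref{RR1}) then gives the zero modes of $\Sigma$.

\begin{table}[t]
\caption{Exponents $(\delta,\epsilon)$ of the frame $e_{ij}$ of $\Lambda^2U$. For
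$\Lambda^2U\xi$, add $9$ to the last row.\label{tabexp}}
\begin{center}
\begin{tabular}{|c|cccccccccc|}
\hline
$ij$ & 12 & 13 & 14 & 15 & 23 & 24 & 25 & 34 & 35 & 45\\
\hline
$17\delta$ & 12 & 11 & 10 & 8 & 7 & 6 & 4 & 5 & 3 & 2\\
$18\epsilon$ & 18 & 16 & 15 & 14 & 10 & 9 & 8 & 7 & 6 & 5\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[t]
\caption{Chiral zero modes of the $E_8$ model. The three terms of $\sigma$ come
from $p_1$, $p_2$ and $p_3$. The last two columns give the multiplicities of $R$
and $\overline R$. The singlet is self-conjugate and is counted
once.\label{tabspec}}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$R$ & $W$ & $\sigma$ & $\nu$ & $\kappa$ & $\Sigma$ & $(\Phi,\Phi^c)$\\
\hline
$({\bf3},{\bf2})_{-5/6}$ & $\xi$ & $\frac12+\frac12+0$ & 2 & 2 & $0,\,0$ & $0,\,0$\\
$\overline Q$ & $U$ & $\frac12+\frac72+1$ & 10 & 7 & $0,\,0$ & $0,\,3$\\
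$\overline{u^c}$ & $U\xi$ & $2+2+1$ & 13 & 10 & $0,\,3$ & $0,\,0$\\
$\overline{e^c}$ & $U\xi$ & $2+2+1$ & 13 & 10 & $0,\,3$ & $0,\,0$\\
$\overline{d^c}$ & $\Lambda^2U$ & $2+4+4$ & 23 & 20 & $0,\,3$ & $0,\,0$\\
$({\bf1},{\bf2})_{1/2}$ & $\Lambda^2U\xi$ & $3+4+4$ & 25 & 22 & $1,\,4$ & $1,\,1$\\
$({\bf1},{\bf1})_0$ & $\End_0U$ & $4+10+10$ & 48 & 48 & $0$ & $3$\\
\hline
\end{tabular}
\end{center}
\end{table}

We now compute $H^0(W\otimes{\cal N})$ for each row. Eq.~(\ref{RR2}) then gives
the conjugate multiplicities. For $0\le17\delta\le12$, Eq.~(\ref{types}) says
that $s_2$ has $k=0$, while $s_1$ has $k=-1$ if $17\delta\ge5$ and $k=0$
otherwise. We also use the following fact. An element of $v\wedge\C^5$ has
components of the form $q_j-q_i$. It therefore vanishes if its components vanish
on a set of pairs that connects all five indices.

(1) $W=\xi$. The types of $s_1$ and $s_2$ are $[0,-2]$ and $[0,-1]$. Thus
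$r_2=r_1=0$ and $s=0$.

(2) $W=U$. The first component of $s_1$ has type $[-1,-2]$, and the others
vanish. All components of $s_2$ have type $[0,-1]$. Since $r_1=r_2\in\C v$, we
get $s=0$.

(3) $W=U\xi$. The first component of $s_1$ has type $[-1,-3]$ and the others
have type $[0,-2]$, so $s_1=0$. The first component of $s_2$ has type $[0,-2]$
and the others have type $[0,-1]$. By (b), $r_2\in\C v$. Its first component
vanishes, so $s=0$.

(4) $W=\Lambda^2U$. The components $25$, $35$ and $45$ of $s_1$ have type
$[0,-2]$, and the others have type $[-1,-2]$. The component $12$ of $s_2$ has
type $[0,-2]$, and the others have type $[0,-1]$. So the common residue in
$v\wedge\C^5$ vanishes on the pairs $12$, $25$, $35$ and $45$. These connect all
indices, and $s=0$.

(5) $W=\Lambda^2U\xi$. The only components of $s_1$ that can be non-zero are
$24$ and $34$, of type $[-1,-2]$. For $s_2$ they are $25$, $34$, $35$ and $45$,
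of type $[0,-1]$. Hence $r_1-r_2\in v\wedge\C^5$ vanishes on all pairs $1j$, and
is zero. The only component common to $r_1$ and $r_2$ is $34$. This leaves one
zero mode,
\begin{equation}
s^{(0)}=\frac{e_{34}}{z-1}\otimes\Big(\frac{f_1}{z}+f_2\Big)~.
\label{higgs}
\end{equation}

(6) $W=\End\,U$. Since $H^0({\cal N})=0$, this has the same zero modes as
$\End_0U$. The types are
\begin{center}
\begin{tabular}{c|c|c}
entries & $s_1$ & $s_2$\\
\hline
$13,\,14,\,15$ & $[-1,-2]$ & $[0,-1]$\\
other $i<j$ & $[0,-2]$ & $[0,-1]$\\
$i=j$ & $[0,-1]$ & $[0,-1]$\\
$31,\,41,\,51$ & $[0,-1]$ & $[1,0]$\\
other $i>j$ & $[0,-1]$ & $[0,0]$
\end{tabular}
\end{center}
The entries $12$, $23$, $34$ and $45$ of $s_1$ give $\phi_2=\dots=\phi_5=0$, and
then $\phi_1=0$ by Eq.~(\ref{endcond}). So $s_1=0$, and $s_2$ is a constant
matrix $c$ supported on the entries of type $[0,0]$. The first row of $c$ is
zero, so the condition $cv\in\C v$ means $cv=0$. The solutions are
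\begin{equation}
S=c\otimes f_2~,\qquad c_{42}=-c_{43}~,\qquad c_{52}=-c_{53}-c_{54}~,
\label{singlets}
\end{equation}
with $c_{43}$, $c_{53}$ and $c_{54}$ arbitrary and all other entries zero. These
are three singlets.

There are no chiral zero modes in the adjoint of $G_{SM}$, because $X$ has genus
zero and $H^0({\cal N})=0$. Table~\ref{tabspec} is now complete. It contains
three copies each of $Q$, $u^c$, $d^c$ and $e^c$, five doublets of hypercharge
$-\frac12$, and two doublets of hypercharge $\frac12$. This is the spectrum
(\ref{specA}).

\subsection{One Pair of Higgs Doublets}

Give $(\Phi,\Phi^c)$ the expectation value $S$ of Eq.~(\ref{singlets}). The
F-term equations of (\ref{superpot}) require that $S$ be holomorphic and that
$[\Phi,\Phi^c]=0$. Both hold, the second because $S$ has only an $f_2$
component.

The D-term equation sets the curvature of a Hermitian metric on $U$ equal to a
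multiple of $[S,S^\dagger]$. At $S=0$ the flat metric solves it. Its
linearization, at fixed determinant, is the Laplacian on Hermitian sections of
$\End_0U$. This is invertible because $U$ is irreducible. By the implicit
function theorem there is a solution for every small $S$. So the singlets are
flat directions. They commute with $G_{SM}$, which remains the gauge group.

The massless chiral multiplets are the solutions of the linearized F-term
equations modulo complex gauge transformations, as usual for Higgs
bundles~\cite{TB}. In the representation $R$ they are the pairs $(\psi,s)$, with
$\psi$ a $(0,1)$-form valued in $W_R$ and $s$ a section of
$W_R\otimes{\cal N}$, such that
\begin{equation}
\bar\partial s=S\cdot\psi~,\qquad S\wedge s=0~,\qquad
(\psi,s)\sim(\psi+\bar\partial\Lambda,\;s+S\cdot\Lambda)~.
\label{lin}
\end{equation}
Here $S\wedge s$ is proportional to $c\cdot s_1$. Sending $(\psi,s)$ to the class
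of $\psi$ defines a map to $H^1(W_R)$, whose kernel is
\begin{equation}
\{s\in H^0(W_R\otimes{\cal N}):\ c\cdot s_1=0\}~.
\label{kernel}
\end{equation}
Hence no multiplicity in Table~\ref{tabspec} can increase. The net chirality is
the index of the mass operator, and does not depend on $S$. So the multiplicities
of $Q$, $u^c$, $d^c$ and $e^c$ remain three. The three singlets have $s_1=0$, and
they also remain. It is enough to count the doublets of hypercharge $\frac12$,
for which $W=\Lambda^2U\xi$.

We choose
\begin{equation}
c_{43}=0~,\qquad (c_{53},c_{54})\ne(0,0)~.
\label{plane}
\end{equation}
Then
\begin{equation}
c\cdot e_{34}=c_{54}e_{35}-c_{53}e_{45}\ne0~,\qquad
c\cdot e_{23}=(c_{53}+c_{54})e_{35}+c_{53}e_{25}~.
\label{caction}
\end{equation}
The first equation shows that the mode (\ref{higgs}) is not in the space
(\ref{kernel}), which is therefore zero. Since $h^1(W)=1$, at most one doublet of
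hypercharge $\frac12$ is massless.

We now exhibit one. Let $\eta=z^{-1}e_{23}$ near $z=\infty$. Its norm grows as
$|z|^{1/18}$, so it is singular there. However, by Eq.~(\ref{caction}),
$S\cdot\eta$ is a combination of $z^{-1}e_{25}\otimes f_2$ and
$z^{-1}e_{35}\otimes f_2$. Both are regular at $\infty$, by case (5). Let $\rho$
be a smooth cutoff, equal to $1$ near $\infty$ and supported in $|z|>2$. Then
\begin{equation}
\psi=(\bar\partial\rho)\,\eta~,\qquad s=\rho\,S\cdot\eta
\end{equation}
are smooth and solve Eq.~(\ref{lin}).

Suppose that $\psi=\bar\partial\Lambda$ for a smooth $\Lambda$. Then
$\tau=\rho\eta-\Lambda$ is holomorphic away from $\infty$, and $\tau-\eta$ is
regular at $\infty$. The components of $\tau$ are regular at $0$ and vanish at
$\infty$. They have at most a simple pole at $1$, with residue
$r\in v\wedge\C^5$. So $\tau=r/(z-1)$. The frame elements $e_{1j}$ and $e_{23}$
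of $W$ have $\epsilon>1$, which forces $r_{1j}=0$ and $r_{23}=1$. But $r_{1j}=0$
for all $j$ implies $r=0$, a contradiction.

Thus exactly one doublet of hypercharge $\frac12$ is massless. By the index,
there are four of hypercharge $-\frac12$. This is the spectrum (\ref{specB}), and
(III) is proved.

\subsection{Anomalies}

The 6-dimensional $N=2$ theory is non-chiral and has no bulk gauge anomaly. By
Eqs.~(\ref{RR1}) and (\ref{RR2}), the net number of chiral multiplets in $R$ is
$\kappa-\nu$. This is a sum over the cone points and weights of
\begin{equation}
F_i(\alpha)=[\alpha+a_i\ge1]+[\alpha+b_i\ge1]-[\alpha>0]~,
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise. These are the
fixed point terms of the index. The anomaly localized at $p_i$ is that of
4-dimensional chiral multiplets with net multiplicities
$F_i(\alpha)$~\cite{ANOM}.

The function $F_i$ vanishes on all weights if $a_i=0$, and it vanishes at
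$\alpha=0$ and $\alpha=\frac12$. So the $SU(M)$ models have no localized
anomalies, and the $E_8$ model has none at $p_1$ and $p_2$.

At $p_3$ the twist $\xi$ is trivial and $\delta_5=0$. No other charged component
has weight zero, so the local gauge group is $SO(10)\times U(1)^3$, with
$G_{SM}\subset SO(10)$. The group $SO(10)$ has no cubic invariant. Every term of
the local anomaly polynomial therefore contains one of the three abelian field
strengths. Such an anomaly is cancelled by the Green--Schwarz mechanism, with
three axions at $p_3$ that shift under the three $U(1)$ factors~\cite{ANOM}. The
axions are neutral under $SO(10)$. They give no mass to the hypercharge gauge
boson and add no charged field. They are not counted in Eqs.~(\ref{specA}) and
(\ref{specB}).

No chiral $E_8$ model of this type is free of localized anomalies by itself. On
the Cartan subalgebra, the cubic anomaly at $p_i$ is
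$\sum_{\beta>0}F_i(\alpha_\beta)\,\beta^3$, summed over the positive roots. The
Gram matrix of the cubes is
$(\beta\cdot\beta')^3=\beta\cdot\beta'+6\delta_{\beta\beta'}$, which is positive
definite. So the cubes are linearly independent, and the anomaly vanishes only if
every $F_i(\alpha_\beta)$ does. If this holds at all cone points, the spectrum is
vector-like.

\section{Discussion and Conclusion}

We have broken 6-dimensional $N=2$ supersymmetric GUTs by non-commuting discrete
symmetries on a hyperbolic sphere with three cone points. For $SU(M)$, the $M-5$
extra $U(1)$ factors of Ref.~\cite{Li} are reduced to one, with no chiral zero
modes. For a regular embedding, no inner twist can do better.

The only simple group larger than $SU(5)$ that escapes this bound is $E_8$, and
it cannot do so on the flat orbifolds, the disc or the annulus. On
$H^2/\Delta(2,18,17)$ the discrete symmetry alone gives the Standard Model gauge
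group, three families, two Higgs pairs and three singlets. There are no mirror
fermions, colour triplet Higgs fields or chiral adjoints. In the supersymmetric
vacua (\ref{plane}), the charged spectrum is exactly that of the MSSM, and all of
it comes from the gauge multiplet.

The single Higgs pair uses a singlet expectation value on a locus of complex
codimension one, and we have not given a mechanism that selects this locus. Our
anomaly analysis is perturbative. We have not studied the Yukawa couplings,
R-parity, radiative localized D-terms, supersymmetry breaking or the coupling to
gravity. These questions must be answered before the model can be called
realistic.

\end{document}
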